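\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\1{\mathds{1}}
\def\eps{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand\dotprod[2]{\langle #1 , #2 \rangle}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\const{\operatorname{const}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Riesz bases on parallelograms]{Riesz bases of exponentials on
parallelograms with frequencies in a prescribed lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 42B05, 94A20}
\keywords{Riesz bases, Basis extraction, Quasicrystals, Kadison--Singer problem}

\begin{abstract}
Let $S$ be any parallelogram contained in the unit square. We prove that there
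is a set $\Lambda \subset \Z^2$ for which the exponentials
$\exp 2\pi i \dotprod{\lambda}{x}$, $\lambda \in \Lambda$, form a Riesz basis in
$L^2(S)$. More generally, the exponential system of a planar lattice contains a
Riesz basis on a parallelogram whenever it is complete there. This settles the
two-dimensional case of a problem of Lee, Pfander and Walnut.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
Put $e(t) = \exp 2\pi i t$ and $e_\lambda(x) = e(\dotprod{\lambda}{x})$. For a
discrete set $\Lambda \subset \R^d$ we write
$E(\Lambda) = \{e_\lambda : \lambda \in \Lambda\}$. This system is a
\emph{Riesz basis} in $L^2(S)$ if the map
$f \mapsto \{\dotprod{f}{e_\lambda}\}$ is an isomorphism of $L^2(S)$ onto
$\ell^2(\Lambda)$.

If $S$ is a subset of the unit cube, then the trigonometric system $E(\Z^d)$ is a
frame in $L^2(S)$, usually a redundant one. The \emph{extraction problem} asks
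whether it contains a Riesz basis. Equivalently, one asks whether the signals on
$\Z^d$ with spectrum in $S$ can be subsampled in a stable way with no redundancy
left. This is not always possible, since some sets have no Riesz basis of
exponentials at all \cite{kozma-nitzan-olevskii}. The disk and the triangle are
among them \cite{ortega-cerda, wan}. A positive answer is known when:
\begin{enumerate}
\item[(i)]
$S$ is an interval \cite{avdonin, seip}, or a finite union of intervals
\cite{kozma-nitzan} (see also the earlier paper \cite{kozma-lev}).
\item[(ii)]
$S$ is a finite union of boxes with edges parallel to the axes
\cite{kozma-nitzan-rd}.
\end{enumerate}

The simplest set not on this list is a tilted box. It has orthogonal bases of
exponentials, but in general their frequencies are not integer points. Lee,
Pfander and Walnut \cite{lpw} raised the problem of determining which
parallelepipeds $S = A[0,1]^d$ have a Riesz basis with frequencies in a prescribed
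lattice. For the lattice $\Z^d$ they obtained one in two situations:
\begin{enumerate}
\item[(iii)]
$A = M^{-1}H$, where $M$ is an integer matrix and $H$ is lower triangular with
diagonal entries in $(0,1]$.
\item[(iv)]
$\|A\| < 2 \log 2/(\pi d^{3/2})$, which is about $0.156$ when $d=2$.
\end{enumerate}
Condition (iii) forces an edge of $S$ to have a rational direction. So already for
a square of side $1/2$, turned by an angle with irrational tangent, the question
was left open.

Our purpose is to solve the problem in the plane.

\begin{theorem}
\label{thm:main-1}
For every parallelogram $S \subset [0,1]^2$ there is a set
$\Lambda \subset \Z^2$ such that $E(\Lambda)$ is a Riesz basis in $L^2(S)$.
\end{theorem}

\subsection{}
Theorem \ref{thm:main-1} is contained in the following characterization. Recall
that the dual of a lattice $L$ consists of the vectors whose inner products with
all the elements of $L$ are integers.

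\begin{theorem}
\label{thm:main-2}
Let $S \subset \R^2$ be a parallelogram, let $L \subset \R^2$ be a lattice, and let
$\Gamma$ be its dual. The following are equivalent:
\begin{enumerate}
\item[(i)]
The translates $S + \ell$, $\ell \in L$, have disjoint interiors;
\item[(ii)]
$E(\Gamma)$ is complete in $L^2(S)$;
\item[(iii)]
$E(\Lambda)$ is a Riesz basis in $L^2(S)$ for some $\Lambda \subset \Gamma$.
\end{enumerate}
\end{theorem}

Clearly (iii) implies (ii). If (i) fails, then some nonzero function in $L^2(S)$ has
zero periodization along $L$, so (ii) fails. The content of the theorem is that
(i) implies (iii), with no arithmetic or size restrictions.

Most of the set $\Lambda$ will be a simple quasicrystal. It serves as a Riesz basis
for a parallelogram which differs from $S$ by a thin strip $R$ (Section
\ref{sec:quasi}). Once the quasicrystal is eliminated, the frequencies lying just
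outside its window act on $R$ like exponentials with a common weight, up to a small
error (Section \ref{sec:thin}). A basis for $R$ is then selected from them by means
of the theorem of Marcus, Spielman and Srivastava \cite{mss}. The two bases are
joined in a triangular fashion, as is done for cosets of a lattice in
\cite{kozma-nitzan}.


\section{Quasicrystals. Balanced sets.}
\label{sec:quasi}

\subsection{}
In this section and the next, $L$ is a lattice in $\R^d$ with $d = 1$ or $2$,
$\Gamma$ is its dual, and $G = \R^d/L$ carries the Haar probability measure $\mu$.
Thus $E(\Gamma)$ is an orthonormal basis in $L^2(G)$, and we put
$\ft{f}(\gamma) = \dotprod{f}{e_\gamma}$. We fix $\alpha \in G$ and write
$\T = \R/\Z$.

Let $\Omega \subset G$ and $\Lambda \subset \Gamma$, and let $P, Q$ be the orthogonal
projections onto $L^2(\Omega)$ and onto the span of $E(\Lambda)$. Then $E(\Lambda)$ is
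a Riesz basis in $L^2(\Omega)$ if and only if
\begin{equation}
\label{eq:angles}
\|(1-Q)P\| < 1 \quad \text{and} \quad \|Q(1-P)\| < 1.
\end{equation}
The first inequality says that $E(\Lambda)$ is a frame in $L^2(\Omega)$, and the
second that $E(\Gamma \setminus \Lambda)$ is a frame in $L^2(G \setminus \Omega)$. In
particular, the Riesz basis property is preserved when $\Omega$ and $\Lambda$ are
both replaced by their complements.

We shall use an averaged form of the duality principle of Matei and Meyer
\cite{matei-meyer}. For $x \in G$ denote
\[
X_\Omega(x) = \{k \in \Z : x + k\alpha \in \Omega\}.
\]

\begin{lemma}
\label{lemma:duality}
Let $a \in L^2(\Omega \times \T)$ and $0 \leq B_1 \leq B_2$. Suppose that
\[
B_1 \sum |b_k|^2 \leq
\int_\T \Big| \sum b_k \, a(x + k\alpha, \xi) \, e(-k\xi) \Big|^2 d\xi
\leq B_2 \sum |b_k|^2
\]
for every $x \in G$ and every finitely supported sequence $\{b_k\}$ on $X_\Omega(x)$.
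Then for almost every $s \in \T$, the quantity
\[
Q_s(f) = \sum_{\gamma \in \Gamma} \Big| \int_\Omega f(y) \,
a(y, \dotprod{\gamma}{\alpha} + s) \, \overline{e_\gamma(y)} \, d\mu(y) \Big|^2
\]
lies between $B_1 \|f\|^2$ and $B_2 \|f\|^2$ for all $f \in L^2(\Omega)$.
\end{lemma}

\begin{proof}
Take a bounded $f$, extended by zero outside $\Omega$, and a trigonometric polynomial
$\varphi(s) = \sum \varphi_k e(-ks)$. Apply the hypothesis to
$b_k = \varphi_k f(x + k\alpha)$ and integrate over $x \in G$. By Parseval's identity
on $G$, the middle term becomes $\int_\T |\varphi(s)|^2 Q_s(f) \, ds$, while
$\sum |b_k|^2$ becomes $\|\varphi\|^2 \|f\|^2$. As $|\varphi|^2$ may be any translate
of a Fej\'er kernel, the two bounds hold for almost every $s$. It remains to let $f$
run through a countable dense set. The upper bound extends to all $f$ by Fatou's
lemma, and then the lower one by continuity.
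\end{proof}

\subsection{}
Let $\rho = \mu(\Omega)$. Denote by $n_x(t)$, $t \in \R$, the right-continuous
counting function of $X_\Omega(x)$ with $n_x(0) = 0$, and put
$D_x(t) = n_x(t) - \rho t$. We call $\Omega$ an \emph{$(N,\eta)$-balanced} set if
$D_x(t)$ is bounded uniformly in $x$ and $t$, and for each $x$ there is $c_x$ such that
\begin{equation}
\label{eq:balanced}
\Big| \frac1N \int_t^{t+N} D_x(t') \, dt' - c_x \Big| \leq \eta, \quad t \in \R.
\end{equation}
The complement of such a set is $(N, \eta + 1/N)$-balanced. Consider the simple
quasicrystals
\begin{equation}
\label{eq:quasicrystal}
\Lambda_s = \big\{ \gamma \in \Gamma :
\dotprod{\gamma}{\alpha} + s \in [-\rho/2, \rho/2] \bmod 1 \big\}, \quad s \in \T.
\end{equation}

\begin{lemma}
\label{lemma:core}
If $\Omega$ is $(N,\eta)$-balanced with $\eta \leq 1/10$, then $E(\Lambda_s)$ is a
Riesz basis in $L^2(\Omega)$ for almost every $s$.
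\end{lemma}

The proof combines duality with Avdonin's theorem, as in
\cite{kozma-lev, lev, grepstad-lev}. We need that theorem in the following form.
\emph{Let $x_j = (j + \delta_j)/\rho$, $j \in \Z$, be distinct integers with
$|\delta_j| \leq B$. Suppose that all the averages of $M$ consecutive $\delta_j$'s are
within $1/5$ of the same constant. Then $\{e(x_j \xi)\}$ is a Riesz basis on any
interval of length $\rho$, with a lower bound depending only on $\rho$, $B$ and $M$.}
See \cite{avdonin}, and \cite{lindner} for the uniform lower bound.

\begin{proof}
We may assume that $0 < \rho < 1$. Enumerate $X_\Omega(x)$ so that $n_x(x_j) = j$.
Then $\delta_j = -D_x(x_j)$ is bounded. Integrating
$n_x(t) - \lfloor \rho t \rfloor$ gives
\[
\sum_{j=i+1}^{i+M} \delta_j
= -\rho \int_{i/\rho}^{(i+M)/\rho} \big( D_x(t) + \tfrac12 \big) \, dt + O(1),
\]
uniformly in $x$, $i$ and $M$. By \eqref{eq:balanced}, Avdonin's theorem applies with
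parameters independent of $x$. Lemma \ref{lemma:duality}, with
$a(y,\xi) = \1_{[-\rho/2,\rho/2]}(\xi)$, shows that $E(\Lambda_s)$ is a frame in
$L^2(\Omega)$ for almost every $s$. The same argument applies to $G \setminus \Omega$
and the complementary arc, so \eqref{eq:angles} holds.
\end{proof}

To verify \eqref{eq:balanced} we will use a standard fact.

\begin{lemma}
\label{lemma:ergodic}
Let $\psi$ be a piecewise linear function on $G$, with finitely many polygonal pieces.
Then $n^{-1} \sum_{k=1}^{n} \psi(x + k\alpha)$ converges uniformly in $x$ to a function
invariant under translation by $\alpha$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of $\Z\alpha$ in $G$. If $H$ is finite the claim is obvious, and
if $H = G$ it is Weyl's theorem. Otherwise $H$ is a finite union of circles. The
variation of $\psi$ on the cosets of $H$ is then uniformly bounded, and Koksma's
inequality applies.
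\end{proof}


\section{Adding a thin set}
\label{sec:thin}

\subsection{}
Let $\Omega$ be an $(N,\eta)$-balanced set, where $N \geq 1$. Put $\nu = 1/(2N)$ and
assume that $0 < \rho < 1 - \nu$. The frequencies which narrowly miss the window in
\eqref{eq:quasicrystal} form the set
\[
\Gamma_s = \big\{ \gamma \in \Gamma :
\dotprod{\gamma}{\alpha} + s \equiv \rho/2 + \omega(\gamma) \bmod 1, \;\;
0 < \omega(\gamma) < \nu \big\}.
\]
Let $R \subset G \setminus \Omega$. Fix $0 < \kappa < 1$, and suppose that there are
an integer $K \geq 1$ and a number $\tau \geq \kappa K N$ such that for every $x \in G$,
\begin{equation}
\label{eq:thin}
\text{$X_R(x)$ is $\kappa N$-separated and lies in a translate of
$\tau\Z + [0, \tau/K]$.}
\end{equation}
In this section $c$ and $C$ denote positive constants depending only on $\kappa$.

\begin{lemma}
\label{lemma:thin}
Let $\eta$ be sufficiently small in terms of $\kappa$. There is a function $W$ on $R$,
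with $W$ and $1/W$ bounded, and for almost every $s$ there are vectors
$v_\gamma \in L^2(R)$, $\gamma \in \Gamma_s$, with the following properties:
\begin{enumerate}
\item[(a)]
If $f \in L^2(\Omega \cup R)$ and $\ft{f}$ vanishes on $\Lambda_s$, then
\[
\ft{f}(\gamma) = \dotprod{Wf}{e_\gamma + v_\gamma}_{L^2(R)}, \quad \gamma \in \Gamma_s;
\]
\item[(b)]
$\sum_{\gamma \in \Gamma_s} |\dotprod{f}{v_\gamma}|^2 \leq C \eta^2 N^{-1} \|f\|^2$
for all $f \in L^2(R)$;
\item[(c)]
$\sum_{l=0}^{K-1} \|v_{\gamma_l}\|^2 \leq C \eta^{2/3} N^{-1}$ whenever
$\gamma_l \in \Gamma_s$ and $\omega(\gamma_l) = \omega(\gamma_0) + l/\tau$.
\end{enumerate}
\end{lemma}

The Riesz bounds of $E(\Lambda_s)$, over which we have no control, do not enter (b)
or (c). They are absorbed by the weight $W$. The rest of the section is the proof of
the lemma.

\subsection{}
We first isolate the slow oscillations of $D_x$. Fix a smooth even function equal to
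$1$ on $[-1/2,1/2]$ and supported in $[-3/4,3/4]$. Let $\chi$ be its dilate which is
equal to $1$ on $[-\nu,\nu]$, and let $D_x^\flat$ be the result of applying the Fourier
multiplier $\chi$ to $D_x - c_x$. The multiplier of the average in
\eqref{eq:balanced} has no zeros on the support of $\chi$. Dividing by it and
rescaling, we get $|D_x^\flat| \leq C\eta$. Define
\[
\Phi_x(z) = \int_\R D_x^\flat(t) \Big( \frac1{t-z} - \frac{t}{1+t^2} \Big) dt,
\quad \im z > 0.
\]
Then
\begin{equation}
\label{eq:phi}
|\im \Phi_x(z)| \leq C\eta, \qquad |\Phi_x'(z)| \leq \frac{C\eta}{N + \im z}.
\end{equation}
The first bound is immediate, and so is the second for $\im z \geq N$. On the line
$\im z = \beta < N$, the function $\Phi_x'$ is obtained from $D_x^\flat$ by the
multiplier $-4\pi^2 \xi_+ \, e^{-2\pi\beta\xi} \chi(\xi/2)$, whose kernel has $L^1$
norm at most $C/N$. This proves \eqref{eq:phi}. Hence $\Phi_x$ extends continuously
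to $\R$, and if $\eta$ is small then
\begin{equation}
\label{eq:growth}
|\Phi_x(z) - \Phi_x(0)| \leq \tfrac14 \log(1 + |z|) + C.
\end{equation}

For $y \in R$ define
\[
h_y(t) = \frac{\exp(\Phi_y(t + iN) - \Phi_y(0)) - 1}{t + iN}, \qquad
g(y,\omega) = \frac{i}{2\pi} \, e^{2\pi N \omega} \, \ft{h}_y(\omega),
\]
where $\ft{h}(\omega) = \int_\R h(t) e(-\omega t) \, dt$. By \eqref{eq:growth} the
functions $h_y$ are bounded in $L^2(\R)$. Our vectors will be
\[
v_\gamma(y) = \overline{g(y, \omega(\gamma))} \, e_\gamma(y), \quad y \in R.
\]

\subsection{}
We prove (a). In this subsection the constants implied by $\lesssim$ and $\asymp$ may
depend on $\Omega$, $\alpha$ and $N$, but not on the point $y \in R$. Since
$0 \notin X_\Omega(y)$, we can form the generating function
\[
\Pi(z) = \lim_{M \to \infty} \prod_{j \in X_\Omega(y), \, |j| \leq M} (1 - z/j),
\qquad F(z) = \frac{e(-\rho z/2)}{\Pi(z)}.
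\]
Integration by parts gives $F'(z)/F(z) = \int_\R D_y(t) (z-t)^{-2} dt$ for
$\im z > 0$. Therefore
\[
F = F_1 \, e^{\Psi}, \qquad F_1 = \const \cdot \, e^{\Phi_y},
\]
where on the line $\im z = \beta$ the function $\Psi$ is obtained from $D_y$ by the
multiplier $2\pi i (1 - \chi(\xi)) e^{-2\pi\beta\xi} \1_{\{\xi > 0\}}$. This is a
Schwartz function supported in $[\nu,\infty)$, so
\begin{equation}
\label{eq:psi}
|\Psi(z)| \lesssim e^{-2\pi\nu \im z}, \quad \im z \geq 1.
\end{equation}
Put $W(y) = F_1(0)$. The zeros of $\Pi$ are distinct nonzero integers, hence
$|\Pi(i)| \asymp 1$. By \eqref{eq:phi}--\eqref{eq:psi} it follows that
$|W(y)| \asymp 1$, and that $|F(z)| \lesssim |z|^{1/4}$ for $\im z \geq 1$. In particular
$F(z)/z$ belongs to the Hardy space $H^2$ of the half-plane $\im z > 1$.

Let $a_j(y)$ be the residue of $1/(z\Pi(z))$ at $j \in \Z$. Thus $a_0(y) = 1$, and for
$j \neq 0$ we have $a_j(y) = 0$ unless $y + j\alpha \in \Omega$. Comparing the products
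factor by factor, we see that $|\Pi(t+i)| \lesssim |\Pi'(t)|$ if $t$ is a zero of $\Pi$,
and that $|\Pi(t+i)| \lesssim |\Pi(t+i\beta)|$ if $t \in \Z + \frac12$ and
$|\beta| \leq 1$. The first estimate gives $|a_j(y)| \lesssim |j|^{-3/4}$, so the series
\[
r(y,\xi) = \sum_{j \in \Z} a_j(y) \, e(-j\xi)
\]
converges in $L^2(\T)$. The second allows us to apply the residue theorem to the
rectangles $|\re z| \leq M + \frac12$, $|\im z| \leq 1$. For almost every real $\xi$ we get
\[
r(y,\xi) = \frac{i}{2\pi} \Big( \int_{\im z = 1} - \int_{\im z = -1} \Big)
\frac{e(-\xi z)}{z \, \Pi(z)} \, dz,
\]
the integrals being Fourier transforms of $L^2$ functions.

By the Paley--Wiener theorem the first integral vanishes for $\xi < \rho/2$, and by
symmetry the second vanishes for $\xi > -\rho/2$. So $r(y,\xi) = 0$ for
$|\xi| < \rho/2$. Now let $\xi = \rho/2 + \omega$ with $0 < \omega < \nu$. The integrand
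on the upper line is $F(z) e(-\omega z)/z$. By \eqref{eq:psi} we have
$(F - F_1)/z \in e(\nu z) H^2$, so $F$ may be replaced by $F_1$. We write
$F_1 = W(y) + (F_1 - F_1(0))$ and move the line of integration to $\im z = N$. This yields
\begin{equation}
\label{eq:residual}
r(y, \rho/2 + \omega) = W(y) \, (1 + g(y,\omega)), \quad 0 < \omega < \nu.
\end{equation}

Given $f \in L^2(R)$, consider
\[
f^s(x) = \sum_{j \in \Z} e(-js) \, (a_j f)(x - j\alpha).
\]
The series converges in $L^2(G \times \T)$. For almost every $s$, the function $f^s$
belongs to $L^2(\Omega \cup R)$, coincides with $f$ on $R$, and has Fourier coefficients
\[
\ft{f^s}(\gamma) = \int_R f(y) \, r(y, \dotprod{\gamma}{\alpha} + s) \,
\overline{e_\gamma(y)} \, d\mu(y).
\]
These vanish on $\Lambda_s$, and by \eqref{eq:residual} they satisfy the formula in (a).
By Lemma \ref{lemma:core}, each $f \in L^2(R)$ has exactly one extension to
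$\Omega \cup R$ whose coefficients vanish on $\Lambda_s$, and it depends continuously
on $f$. Letting $f$ run through a countable dense set, we obtain (a).

\subsection{}
We prove (b). Fix $x \in G$, and write $\Phi = \Phi_x$ and $X = X_R(x)$. For complex
$\zeta$ and a bounded, compactly supported function $\varphi$ on $\R$, put
\[
(T_\zeta \varphi)(k) = e^{-\zeta\Phi(k)} \int_\R
\frac{e^{\zeta\Phi(t+iN)} \, \varphi(t)}{t + iN - k} \, dt, \quad k \in X.
\]
We claim that as an operator from $L^2(\R)$ to $\ell^2(X)$,
\begin{equation}
\label{eq:strip}
\|T_\zeta\| \leq C N^{-1/2} e^{C\eta|\zeta|}, \quad |\re \zeta| \leq c/\eta.
\end{equation}
By \eqref{eq:phi}, the imaginary part of $\zeta$ only contributes multipliers of modulus
at most $e^{C\eta|\zeta|}$. So let $\zeta$ be real. The outer function
$O(z) = \exp \zeta\Phi(z + iN)$ then has $|\arg O| \leq \pi/8$, provided that $c$ is
small. By the Helson--Szeg\H{o} theorem \cite{helson-szego}, the Riesz projections are
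bounded in $L^2(|O|^{-2})$ by an absolute constant. Consequently
\[
u(z) = \frac1{\overline{O(\bar z)}} \int_\R \frac{O(t) \varphi(t)}{t - z} \, dt
\]
is in $H^2$ of the lower half-plane, with norm at most $C\|\varphi\|$. Since $X$ is
$\kappa N$-separated, $\sum_{k \in X} |u(k - iN)|^2 \leq C N^{-1} \|\varphi\|^2$. Finally,
$|(T_\zeta\varphi)(k)| \leq C |u(k - iN)|$ by the second bound in \eqref{eq:phi}. This
proves \eqref{eq:strip}.

Let $T = T_1 - T_0$. We apply Cauchy's estimate in the disk $|\zeta| \leq c/\eta$, a device
of Coifman, Rochberg and Weiss \cite{crw}, and obtain
\begin{equation}
\label{eq:small}
\|T\| \leq C \eta N^{-1/2}.
\end{equation}
The functions $\Phi_{x+k\alpha}(z)$ and $\Phi_x(z+k)$ differ by a constant, hence
\begin{equation}
\label{eq:covariant}
(T\varphi)(k) = \int_\R \varphi(t) \, h_{x+k\alpha}(t - k) \, dt.
\end{equation}
Apply \eqref{eq:small} to the transpose of $T$ and use Plancherel's theorem. We find that
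the function
\[
a(y,\xi) = g(y, \xi - \rho/2) \, \1_{(0,\nu)}(\xi - \rho/2)
\]
satisfies the hypothesis of Lemma \ref{lemma:duality} on $R$, with $B_1 = 0$ and
$B_2 = C\eta^2/N$. This gives (b).

\subsection{}
We prove (c). Put $\tau_1 = \tau/K \geq \kappa N$. By \eqref{eq:thin} there is $t_x$ such
that $X \subset t_x + \tau\Z + [0,\tau_1]$. Partition the line into the $K$ sets
\[
J_n = t_x + \tau\Z + [n\tau_1, (n+1)\tau_1), \quad -K/2 < n \leq K/2.
\]
Let $|n| \geq 4$. If $k$ lies in the $j$-th interval of $t_x + \tau\Z + [0,\tau_1]$, and $t$
in the $j'$-th interval of $J_n$, then
\[
\frac1{t + iN - k} = \frac{\1_{\{j \neq j'\}}}{(j' - j)\tau}
+ O\Big( \frac1{|n| \tau_1 (1 + |j - j'|^2)} \Big).
\]
Each interval has length $\tau_1$ and contains at most $C\tau_1/N$ points of $X$. So
Hilbert's inequality gives $\|T_0 \1_{J_n}\| \leq C N^{-1/2} |n|^{-1}$. For purely imaginary
$\zeta$, the operator $T_\zeta \1_{J_n}$ obeys the same bound multiplied by
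$e^{C\eta|\zeta|}$. We apply the three lines theorem to
$e^{\eta^2\zeta^2} T_\zeta \1_{J_n}$ in the strip $0 \leq \re\zeta \leq c/\eta$, using
\eqref{eq:strip}. For small $\eta$ it gives $\|T_1 \1_{J_n}\| \leq C N^{-1/2} |n|^{-3/4}$.
Together with \eqref{eq:small} this implies
\begin{equation}
\label{eq:blocks}
\sum_n \|T \1_{J_n}\|^2 \leq \frac{C}{N} \sum_n \min(\eta^2, |n|^{-3/2})
\leq \frac{C\eta^{2/3}}{N}.
\end{equation}

Let $M$ be a multiple of $\tau$, let $\omega, b \in \R$, and set
\[
\varphi_l(t) = e(-(\omega + l/\tau)t) \, \1_{[b, b+M]}(t), \quad 0 \leq l < K.
\]
Denote by $\vartheta(t)$ the fractional part of $(t - t_x)/\tau_1$. On $J_n$ we have
\[
e(l t_x/\tau) \, \varphi_l = e(-ln/K) \sum_{j=0}^{\infty}
\frac{(-2\pi i l/K)^j}{j!} \, \vartheta^j \varphi_0.
\]
Since $\|\vartheta^j \varphi_0 \1_{J_n}\|^2 \leq M/K$, orthogonality of the characters of
$\Z/K\Z$ gives, for each $j$,
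\[
\sum_l \Big\| \sum_n e(-ln/K) \, T(\vartheta^j \varphi_0 \1_{J_n}) \Big\|^2
\leq M \sum_n \|T\1_{J_n}\|^2.
\]
We sum over $j$ by the triangle inequality and use \eqref{eq:blocks}, to get
\[
\frac1M \sum_l \|T\varphi_l\|^2 \leq \frac{C\eta^{2/3}}{N}.
\]

Now integrate this over $x \in G$ and $b \in [0,1]$. By \eqref{eq:covariant}, the invariance
of $\mu$ and Plancherel's theorem, the left-hand side becomes
\[
\sum_l \int_\R H(\omega') \, \frac1M \,
\big| \ft{\1}_{[0,M]}(\omega' - \omega - l/\tau) \big|^2 d\omega',
\qquad H(\omega) = \int_R |\ft{h}_y(\omega)|^2 \, d\mu(y).
\]
These are Fej\'er means of the integrable function $H$. Letting $M \to \infty$ we conclude
that $\sum_l H(\omega + l/\tau) \leq C\eta^{2/3}/N$ for almost every $\omega$. For almost
every $s$, none of the countably many numbers $\omega(\gamma)$ is exceptional. This gives (c)
and completes the proof of Lemma \ref{lemma:thin}.


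\section{Proof of Theorem \ref{thm:main-2}}

After an affine change of variables we may assume that $S = [0,1)^2$. We assume (i), and
regard $S$ as a subset of $G = \R^2/L$. Let $\Delta$ be the covolume of $L$. If $\Delta = 1$
we take $\Lambda = \Gamma$, so suppose that $\Delta > 1$.

\subsection{}
First let $L$ contain a nonzero horizontal vector, say $L = \Z(P,0) + \Z(\sigma,u)$ with
$P, u > 0$. Then
\[
\Gamma = \{ (\lambda, \lambda' - \lambda\sigma/u) :
\lambda \in P^{-1}\Z, \; \lambda' \in u^{-1}\Z \}.
\]
Write $1 = nu + \beta$ with $n \in \Z$ and $0 \leq \beta < u$. In the fundamental domain
$(\R/P\Z) \times [0,u)$ the set $S$ takes the form
\[
(A_1 \times [0,\beta)) \cup (A_0 \times [\beta,u)),
\]
where $A_0 \subset A_1$ are unions of disjoint arcs of length $1$. (If $\beta = 0$ we take
$A_1 = A_0$.)

Consider a circle rotated by $\alpha$. The indicator function of an arc of length $\alpha$
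differs from its mean by $\psi(x - \alpha) - \psi(x)$, where $\psi$ is a sawtooth function.
By Lemma \ref{lemma:ergodic}, a disjoint union of such arcs is $(N,1/10)$-balanced for large
$N$. Hence Lemma \ref{lemma:core}, used with the same $s$ for $A_0$ and $A_1$, provides sets
$\Xi_0 \subset \Xi_1 \subset P^{-1}\Z$ such that $E(\Xi_i)$ is a Riesz basis in $L^2(A_i)$.
It also provides $\Theta \subset u^{-1}\Z$ such that $E(\Theta)$ is a Riesz basis in
$L^2[0,\beta)$.

For $f \in L^2(S)$ put $f_\lambda(y) = \int f(x,y) \, e(-\lambda x + \lambda\sigma y/u) \, dx$.
Send $f$ to the functions $f_\lambda|_{[0,u)}$, $\lambda \in \Xi_0$, together with the
functions $f_\lambda|_{[0,\beta)}$, $\lambda \in \Xi_1 \setminus \Xi_0$. This is an isomorphism
onto the corresponding $\ell^2$-sum. The restrictions $f_\lambda|_{[\beta,u)}$,
$\lambda \in \Xi_1 \setminus \Xi_0$, are bounded linear functions of the first group. Take
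all $\lambda' \in u^{-1}\Z$ when $\lambda \in \Xi_0$, and $\lambda' \in \Theta$ when
$\lambda \in \Xi_1 \setminus \Xi_0$. For the resulting subset of $\Gamma$, the coefficient map is
block triangular with invertible diagonal blocks, so (iii) holds.

\subsection{}
From now on $L$ has no nonzero horizontal vector. We shall use parameters
$\theta, \eta, \delta$ and $P_0$, chosen in this order. The first three are small and the
last is large. The letter $C$ now denotes absolute constants.

Call the box $B(P,U) = (-P,P) \times (-U,U)$ \emph{empty} for a lattice if it contains no
lattice point other than the origin. Given an empty box, we widen it as much as possible and
then heighten it as much as possible, keeping it empty. The result is called a
\emph{maximal} box. It has a lattice point in the interior of each side. Hence its closure
contains a fundamental domain, and by Minkowski's theorem the covolume of the lattice lies
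between $PU$ and $2PU$.

Our assumption implies that $L$ has maximal boxes $B_0 = B(P_0,U_0)$ with $P_0$ arbitrarily
large. By the pigeonhole principle there are an integer $1 \leq r \leq C\delta^{-2}$ and a
vector $\ell \in L$ such that $(0,r) - \ell \in \delta B_0$. If $L$ has a vector with second
coordinate $1$, we take it as $\ell$, with $r = 1$. Put
\[
b = \ell/r = (\sigma, h), \qquad \eps = |1 - h|, \qquad L_1 = L + \Z b.
\]
The box $r^{-1}B_0$ is empty for $L_1$. Also $|\sigma| < \delta P_0/r$ and
$\eps < \delta U_0/r$, so $\eps \to 0$ as $P_0 \to \infty$.

If $\eps > 0$, we enlarge the box $B(P_0/r, \eps/\theta)$, which is empty when
$\delta \leq \theta$, to a maximal box $B(P,U)$ for $L_1$. If $\eps = 0$ we enlarge
$r^{-1}B_0$ instead. In both cases
\begin{equation}
\label{eq:box}
P \geq P_0/r, \qquad |\sigma| \leq \delta P, \qquad \eps \leq \theta U,
\end{equation}
and in the first case $L_1$ contains a vector
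\begin{equation}
\label{eq:w}
w = (P,u), \qquad 0 < |u| < \eps/\theta.
\end{equation}

We refine the lattice once more. The lattices of covolume at most $2$ for which $B(1,1)$ is
empty form a compact set, and each of them has a basis with no zero coordinates. So there is an
absolute constant $C_0 \geq 1$ such that $L_1$ has a basis $v, v'$ with
\[
|v_1|/P, \;\; |v_2|/U, \;\; |v_1'|/P, \;\; |v_2'|/U \; \in \; [C_0^{-1}, C_0].
\]
Fix a prime $m > 8C_0^2$, and put
\[
a = v/m = (p, u_0), \qquad L_2 = \Z a + \Z v'.
\]
Interchanging $v$ and $v'$ if necessary, we may assume that $L_2/L$ is cyclic. Indeed, this means
that $L \not\subset m'L_2$ for every prime $m'$. For $m' \neq m$ this follows from the cyclicity of
$L_1/L$. If it failed for $m' = m$ with both orderings of the basis, we would get
$L \subset mL_1$, which is impossible for the same reason. We may also assume that $p > 0$, so that
\[
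P/(C_0 m) \leq p \leq C_0 P/m \leq P.
\]

Let $q = [L_2 : L] \leq C\delta^{-2}$. The covolume $\Delta_2 = \Delta/q$ of $L_2$ lies between
$PU/m$ and $2PU/m$. Choose $\ell_0 \in L$ such that $\ell_0/q$ generates $L_2/L$, and define
\[
\alpha = \big( (1,0) + \ell_0 \big)/q, \qquad N = qp.
\]
For fixed $\delta$, the class of $\alpha$ in $G$ ranges over a finite set, while $N \to \infty$ as
$P_0 \to \infty$.

\subsection{}
Let $S_h = [0,1) \times [0,h)$. For large $P_0$ this set also projects injectively to $G$. This is
clear if $h \leq 1$. If $h > 1$ then no vector of $L$ has second coordinate $1$, and the claim
follows from (i) since $\eps \to 0$. We define
\[
\begin{aligned}
&\Omega = S_h, && R = [0,1) \times [h,1) && \text{if $h \leq 1$},\\
&\Omega = G \setminus S_h, && R = [0,1) \times [1,h) && \text{if $h > 1$}.
\end{aligned}
\]
Then $\Omega \cup R$ is either $S$ or its complement. By \eqref{eq:angles} it is enough to find a
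Riesz basis for $\Omega \cup R$ with frequencies in $\Gamma$.

The visits of an orbit to a set $[0,1) \times J$, where $J$ is one of the intervals above, are easy
to describe. The relation $y \equiv x + k\alpha \bmod L$ means that the point $z = y - (k/q, 0)$
belongs to the coset $x + k\ell_0/q + L$. So the visits are in one-to-one correspondence with the
points $z \in x + L_2$ such that $z_2 \in J$. The time $k$ and the place $y$ of a visit satisfy
\begin{equation}
\label{eq:visits}
k = -qz_1 + qy_1, \qquad 0 \leq y_1 < 1.
\end{equation}

Suppose that $\eps > 0$. We check that $R$ satisfies \eqref{eq:thin} with
\[
\kappa = \frac1{2m}, \qquad \tau = \frac{q\Delta_2}{|u|}, \qquad
K = \max\Big( 1, \Big\lfloor \frac{\theta\Delta_2}{P\eps} \Big\rfloor \Big),
\]
provided that $\theta \leq 1/m$ and $P \geq 2/\theta$. The box $m^{-1}B(P,U)$ is empty for $L_2$, and
$\eps \leq U/m$. So by \eqref{eq:visits}, different visiting times differ by at least
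$q(P/m - 1) \geq \kappa N$. Next, since $w \in L_2$, the numbers $Pz_2 - uz_1$ lie in one coset of
$\Delta_2\Z$. Hence $X_R(x)$ is contained in a translate of
\[
\tau\Z + [0, \, q(P\eps/|u| + 1)].
\]
If $K > 1$ then $\tau/K \geq qP\eps/(\theta|u|)$. By \eqref{eq:w} this is at least
$q(P\eps/|u| + 1)$, and also at least $qP \geq N$. If $K = 1$ then the inclusion in \eqref{eq:thin} is
trivial, and $\tau \geq qP/m \geq \kappa N$ because $|u| < U$.

\subsection{}
We show that $\Omega$ is $(N,\eta)$-balanced if $\delta$ is small and $P_0$ is then large. It is
enough to prove that $S_h$ is $(N,\eta/2)$-balanced.

Fix $x$, and let $Z$ be the set of points $z \in x + L_2$ with $0 \leq z_2 < h$. Let $n(t)$ be a
counting function of their first coordinates. The lines parallel to $b$ through the points of
$x + L_2$ are equally spaced, and each carries the same number of points of $Z$. So
$n(t) - ht/\Delta_2$ has bounded oscillation, uniformly in $x$. By \eqref{eq:visits}, $D_x(t)$ is
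uniformly bounded.

Let $n^* = n * p^{-1}\1_{[0,p)}$. Suppose that $u_0 > 0$; the other case is symmetric. Denote by $Z_0$
the set of points $z \in x + L_2$ with $0 \leq z_2 < u_0$. Since $x + L_2$ is invariant under
translation by $a$ and by $b$, we have
\[
p \, (n^*)'' = \sum_{z \in Z} (\delta_{z_1} - \delta_{z_1 + p})
= \sum_{z \in Z_0} (\delta_{z_1} - \delta_{z_1 + \sigma}),
\]
where $\delta_t$ is the unit mass at $t$. So if $n_0$ is a counting function of the first coordinates in
$Z_0$, then $n^*(t)$ differs from $p^{-1} \int_{t-\sigma}^{t} n_0$ by an affine function.

The vector $a$ is primitive in $L_2$. Hence the lines parallel to $a$ through the points of $x + L_2$
have horizontal spacing $\Delta_2/u_0 \geq p/C$, and each carries exactly one point of $Z_0$. It
follows that $n_0$ is within $C$ of an affine function. By \eqref{eq:box}, $n^*$ is then within
$C|\sigma|/p \leq C\delta$ of an affine function, whose slope must be $h/\Delta_2$. After rescaling,
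this is \eqref{eq:balanced}, with $C\delta$ in place of $\eta$, for the counting function of the
points $-qz_1$, $z \in Z$.

It remains to account for the term $qy_1$ in \eqref{eq:visits}. Up to an additive constant, it decreases
the average of the counting function over $[t, t+N]$ by
\[
\frac{q}{N} \sum_{t \leq k < t+N} \psi(x + k\alpha) + O(q^2/N),
\qquad \psi(y) = y_1 \1_S(y).
\]
Here we have replaced $S_h$ by $S$. This is allowed since, by \eqref{eq:thin}, the orbit visits $R$ at
most $C$ times in the given period. The function $\psi$ does not depend on our parameters. For fixed
$\delta$ the number $q$ is bounded and there are finitely many possible $\alpha$. By Lemma
\ref{lemma:ergodic}, the last expression is therefore within $o(1)$ of a number independent of $t$,
uniformly in $x$ and $t$, as $P_0 \to \infty$. This proves the assertion.

If $\eps = 0$ then $\Omega = S$, and Lemma \ref{lemma:core} finishes the proof. So assume that
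$\eps > 0$. For large $P_0$ we have $0 < \rho < 1 - \nu$, since $\Delta > 1$. We fix $s \in \R$ for which
Lemmas \ref{lemma:core} and \ref{lemma:thin} apply.

\subsection{}
The rectangle $R$ has an orthogonal basis of exponentials with frequencies
\[
\lambda_{jk} = \Big( j + q(\rho/2 - s) + \frac1{4p}, \; \frac{k}{\eps} \Big), \quad j,k \in \Z.
\]
We will find $K$ points of $\Gamma_s$ near each one of them.

The map $\gamma \mapsto \dotprod{\gamma}{\ell_0} \bmod q$ sends $\Gamma$ onto $\Z/q\Z$, and its kernel
is the dual lattice $\Gamma_2$ of $L_2$. Let $\Gamma^{(j)}$ be the coset on which its value is $-j$. For
$\gamma \in \Gamma^{(j)}$ we have $\dotprod{\gamma}{\alpha} \equiv (\gamma_1 - j)/q \bmod 1$. Hence if
$\gamma \in \Gamma^{(j)}$ and the first coordinate $\xi$ of $\gamma - \lambda_{jk}$ satisfies
$|\xi| < 1/(4p)$, then
\begin{equation}
\label{eq:omega}
\gamma \in \Gamma_s, \qquad \omega(\gamma) = \nu/2 + \xi/q.
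\end{equation}

The lattice $\Gamma_2$ consists of the vectors $z^\perp = (-z_2, z_1)/\Delta_2$, $z \in L_2$. Its basis
$a^\perp, v'^\perp$ lies in $B(C/P, C/U)$, and the first coordinate of $a^\perp$ has modulus between
$1/(2C_0P)$ and $C_0/P$. Take a point of $\Gamma^{(j)}$ in $\lambda_{jk} + B(C/P, C/U)$ and add to it a
bounded multiple of $a^\perp$. This gives a point of $\Gamma^{(j)}$ whose coordinates differ from those of
$\lambda_{jk}$ by at most $C_0/P$ and $C/U$, respectively.

Let $\mathcal{C}_{jk}$ be the $K$-term arithmetic progression which starts at this point and has
difference $\pm w^\perp$, the sign being chosen so that the first coordinate increases. By \eqref{eq:w}
and the definition of $K$,
\[
(K-1)|u|/\Delta_2 < 1/P, \qquad (K-1)P/\Delta_2 \leq \theta/\eps.
\]
Since $(C_0 + 1)/P < 1/(4p)$ and $1/U \leq \theta/\eps$, we obtain
\begin{equation}
\label{eq:cells}
\mathcal{C}_{jk} \subset \lambda_{jk} + B\big( 1/(4p), \, C\theta/\eps \big).
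\end{equation}
By \eqref{eq:omega}, the set $\mathcal{C}_{jk}$ is contained in $\Gamma_s$, and the values of $\omega$ on it
form a progression with difference $|u|/(q\Delta_2) = 1/\tau$. So part (c) of Lemma \ref{lemma:thin}
applies to it.

If each frequency of the trigonometric system on $[-\frac12,\frac12]^2$ is moved by at most $\vartheta$ in
each coordinate, then the coefficient map changes by at most $e^{2\pi\vartheta} - 1$ in norm. This follows
by expanding the exponentials in power series, see \cite{bailey}. We now fix $\theta$ as a sufficiently
small absolute constant. By \eqref{eq:cells} and rescaling, for large $P_0$ the sets $\mathcal{C}_{jk}$ are
disjoint, and for \emph{any} choice of $\gamma_{jk} \in \mathcal{C}_{jk}$ the map
\begin{equation}
\label{eq:main-term}
L^2(R) \to \ell^2(\Z^2), \qquad f \mapsto \{\dotprod{f}{e_{\gamma_{jk}}}\},
\end{equation}
is invertible, with inverse of norm at most $2\mu(R)^{-1/2}$.

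\subsection{}
We must choose the points $\gamma_{jk}$ so that the vectors $v_{\gamma_{jk}}$ form a small perturbation.
Part (b) of Lemma \ref{lemma:thin} alone is not enough for this, since $K$ may be arbitrarily large. We use
\cite[Theorem 1.4]{mss}:

\emph{Let $u_1, \dots, u_n$ be independent random vectors in a Hilbert space, each taking finitely many
values. If $\|\sum \mathbb{E} \, u_i u_i^*\| \leq \beta$ and $\mathbb{E}\|u_i\|^2 \leq \beta$ for all $i$,
then $\|\sum u_i u_i^*\| \leq 4\beta$ with positive probability.}

In \cite{mss} the sum of the expectations is the identity of a finite-dimensional space. The version above
follows by rescaling and adding short deterministic vectors. For a similar use of this theorem to select
exponentials, see \cite{bownik-londner}.

Choose $\gamma_{jk} \in \mathcal{C}_{jk}$ uniformly and independently. By (b) and (c), any finitely many of
the vectors $v_{\gamma_{jk}}$ satisfy the hypotheses with
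\[
\beta = \frac{C\eta^{2/3}}{NK} \leq \frac{C\eta^{2/3}}{qp} \cdot \frac{2P\eps}{\theta\Delta_2}
\leq \frac{C\eta^{2/3}}{\theta} \, \mu(R),
\]
where we have used that $\mu(R) = \eps/\Delta$. The sets $\mathcal{C}_{jk}$ are finite, so a diagonal
argument produces a choice $\Lambda' = \{\gamma_{jk}\}$ such that
\[
\sum_{\gamma \in \Lambda'} |\dotprod{f}{v_\gamma}|^2 \leq 4\beta \|f\|^2, \quad f \in L^2(R).
\]
We fix $\eta$ so small that Lemmas \ref{lemma:core} and \ref{lemma:thin} are applicable and
$4\beta \leq \mu(R)/16$. This is an absolute restriction, because $\kappa$ and $\theta$ are absolute.
Comparing with \eqref{eq:main-term}, we see that the map
\[
f \mapsto \{\dotprod{Wf}{e_\gamma + v_\gamma}\}_{\gamma \in \Lambda'}
\]
is an isomorphism of $L^2(R)$ onto $\ell^2(\Lambda')$.

Finally, let $\mathcal{N}$ be the space of all $f \in L^2(\Omega \cup R)$ such that $\ft{f}$ vanishes on
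$\Lambda_s$. By Lemma \ref{lemma:core}, $L^2(\Omega \cup R)$ is the direct sum of $L^2(\Omega)$ and
$\mathcal{N}$, and restriction to $R$ is an isomorphism of $\mathcal{N}$ onto $L^2(R)$. By part (a) of Lemma
\ref{lemma:thin}, the map $f \mapsto \ft{f}|_{\Lambda'}$ is then an isomorphism of $\mathcal{N}$ onto
$\ell^2(\Lambda')$. So the coefficient map
\[
L^2(\Omega) \oplus \mathcal{N} \to \ell^2(\Lambda_s) \oplus \ell^2(\Lambda')
\]
is block triangular with invertible diagonal blocks. Thus $E(\Lambda_s \cup \Lambda')$ is a Riesz basis in
$L^2(\Omega \cup R)$, and the proof of Theorem \ref{thm:main-2} is complete.


\section{Remarks}

By \eqref{eq:angles}, Theorem \ref{thm:main-1} also gives a Riesz basis with integer frequencies for the
unit square with an arbitrary parallelogram removed from it.

In higher dimensions, Theorem \ref{thm:main-2} extends the triangular condition of \cite{lpw}. Let
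$A = M^{-1}H$, where $M$ is a nonsingular integer matrix and $H$ is block lower triangular. Suppose that each
diagonal block has size $1$ or $2$, and spans an interval or a parallelogram whose integer translates have
disjoint interiors. The successive sections of $H[0,1]^d$ are translates of these intervals and
parallelograms. So the product $\Lambda$ of their frequency sets gives a Riesz basis on $H[0,1]^d$, and
$M^\top\Lambda \subset \Z^d$ gives one on $A[0,1]^d$.

For a general parallelepiped in dimension $d \geq 3$ the problem remains open. Our proof uses the fact that a
parallelogram can be made balanced by moving just one of its sides, and we have no substitute for this in
higher dimensions. Nor does the proof show whether the Riesz bounds in Theorem \ref{thm:main-1}, normalized by
the area of $S$, can be taken independent of $S$.


\end{document}
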